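\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\m}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tExt}{\widehat{\operatorname{Ext}}{}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\cok}{\operatorname{Coker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\op}{^{\rm op}}
\newcommand{\mon}{{\rm mon}(B,\GP(A))}
\newcommand{\gmon}{{\rm gmon}(B,\GP(A))}
\newcommand{\s}{\hfill \blacksquare}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{sublem}[thm]{Sub-Lemma}
\newtheorem{exm}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\begin{document}

\title[Monic representations of arbitrary algebras]
{Monic representations of arbitrary algebras:\\ Gorenstein-projective modules}
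\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $A$ and $B$ be finite-dimensional algebras over a field $k$. Luo and Zhang proved that if $B$ is given by an acyclic quiver with monomial relations, then for every $A$ the Gorenstein-projective $A\otimes_kB$-modules are the monic modules satisfying a condition {\rm(G)}. We characterize the algebras $B$ for which this is true, with no assumption on $B$ or $k$. If $k$ is not algebraic over a finite field, the characterization reads: whenever $B=C/\mathfrak a$ and $W$ is a left or right $C$-module with $\Ext_C^{\ge 1}(W,B)=0$, the reduction of $W$ modulo $\mathfrak a$ is projective. Over an arbitrary field one takes $C$ self-injective and uses Tate cohomology. We prove the parallel result for the description of Shen and Kvamme. Examples show that the absence of non-contractible exact complexes of projective $B$-modules is not necessary, and that the absence of periodic ones is not sufficient.
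\end{abstract}
\maketitle

\section{\bf Introduction and preliminaries}

\subsection{} Let $A$ and $B$ be finite-dimensional $k$-algebras, and $\m:=A\otimes_kB$. If $B=kQ/I$, then a $\m$-module is a representation of the bound quiver $(Q,I)$ over $A$. The monic representations generalize the submodule categories of G.~Birkhoff [2] and of C.~M.~Ringel and M.~Schmidmeier [11]. They are a basic tool for constructing Gorenstein-projective modules ([1], [3]). Write $\GP(\m)$ for the category of Gorenstein-projective $\m$-modules, and $\mon$ for the category of monic modules satisfying the condition (G) recalled in 1.5. Extending their theorem for $I=0$ ([8]), X.-H.~Luo and P.~Zhang [9, Theorem 4.1] proved that
$$\GP(A\otimes_kB)=\mon \eqno(1.1)$$
for every $A$, if $Q$ is acyclic and $I$ is monomial.

\vskip5pt

D.~Shen [14], and W.~Hu, X.-H.~Luo, B.-L.~Xiong and G.~Zhou [5], extended $(1.1)$ to all $B$ of finite global dimension. By [5], if $A$ or $B$ is Gorenstein, then $(1.1)$ holds if and only if $B$ is {\it CM-free}, i.e., every Gorenstein-projective $B$-module is projective. For Gorenstein $B$, Shen obtained the description
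$$\GP(A\otimes_kB)=\{X \ | \ {}_BX\in\GP(B), \ DB\otimes_BX\in\GP(A)\}. \eqno(1.2)$$
S.~Kvamme [7] proved that the inclusion $\supseteq$ in $(1.2)$ always holds, and showed by an example that it can be strict. He also gave sufficient conditions for equality, one of which is that infinite syzygies are Gorenstein-projective over $B$.

\subsection{} We give a necessary and sufficient condition on $B$ for $(1.1)$ to hold for every $A$. Call a finite-dimensional algebra $C$ with a surjective homomorphism $C\to B$ a {\it cover} of $B$. For a left (resp., right) $C$-module $W$, put $\overline W:=B\otimes_CW$ (resp., $W\otimes_CB$). The main result, Theorem \ref{main}, states that $(1.1)$ holds for every $A$ if and only if
$$\tExt^{\,i}_C(W,B)=0 \ \mbox{ for all } i\in\mathbb Z \quad\Longrightarrow\quad \overline W \mbox{ is projective,}$$
for all self-injective covers $C$ and all left or right $C$-modules $W$. Here $B$ and $k$ are arbitrary. If $k$ is not algebraic over a finite field, this is also equivalent to
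$$\Ext^i_C(W,B)=0 \ \mbox{ for all } i\ge1 \quad\Longrightarrow\quad \overline W \mbox{ is projective,}$$
for {\it all} covers $C$. Over the remaining fields we prove only that this second form is sufficient. Theorem \ref{main2} does the same for $(1.2)$.

\vskip5pt

Sufficiency is close to the arguments of [7]. The main work is necessity: from a pair $(C,W)$ violating the condition we must produce a finite-dimensional $A$ violating $(1.1)$. Theorem \ref{realize} determines the complexes of $B$-modules which underlie complete projective resolutions over algebras $A\otimes_kB$. Theorem \ref{half} constructs such complexes from one-sided data. Its proof uses a scalar of infinite order, an idea going back to R.~Schulz [13] (see also [6], [12]). The particular device, rescaling $DC$ in $C\ltimes DC$ and taking a cone over a triangular matrix algebra, appears for a specific algebra in [10].

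\vskip5pt

The criterion refers to covers of $B$, and one might hope to replace it by a condition on the exact complexes of projective $B$-modules alone. Theorem \ref{sharp} rules out the two natural candidates. It is not enough that all the periodic ones are contractible, and it is not necessary that all of them are.

\subsection{} All algebras, modules and bimodules are finite-dimensional over $k$, and modules are left modules unless stated otherwise. We write $\otimes:=\otimes_k$, $D:=\Hom_k(-,k)$ and $J:={\rm rad}B$.

A {\it projective complex} over an algebra $C$ is a cochain complex $P$, possibly unbounded, of finitely generated projective $C$-modules. Its {\it cocycles} are the modules $\Ker d^j$. Put $P^*:=\Hom_C(P,C)$ and $\nu_CP:=DC\otimes_CP\cong D(P^*)$. We say that $P$ is {\it coexact} if $P^*$, or equivalently $\nu_CP$, is exact. A {\it complete projective resolution} is an exact and coexact projective complex. The {\it Gorenstein-projective} modules are the cocycles of such complexes.

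We write $\simeq$ for homotopy equivalence. The corresponding cocycles of homotopy equivalent exact projective complexes are isomorphic up to projective summands.

If $R$ is self-injective, then each $R$-module $W$ is the cokernel of $S^{-1}\to S^0$ for an exact projective complex $S$, which is unique up to homotopy equivalence. The Tate cohomology is $\tExt^{\,i}_R(W,N):=H^i\Hom_R(S,N)$. It equals $\Ext_R^i(W,N)$ for $i\ge1$.

\begin{lem}\label{basic} Let $P$ be a projective complex over $B$.

$(1)$ If $P$ is exact, then it is contractible $($resp., coexact$)$ if and only if all its cocycles are projective $($resp., Gorenstein-projective$)$.

$(2)$ $P$ is contractible if and only if $B/J\otimes_BP$ is exact.

$(3)$ If $P$ is exact and $H^j(B/J\otimes_BP)=0$ for $j\gg0$, then $P$ is contractible.
\end{lem}

\noindent{\bf Proof.} $(1)$ The first case is clear. For the second, the cohomology groups of $P^*$ are the groups $\Ext^1_B(Z,B)$, where $Z$ runs over the cocycles.

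$(2)$ If $H^j(B/J\otimes_BP)=0$, then $H^j(N\otimes_BP)=0$ for every right module $N$, by induction on the length of $N$. If this holds for all $j$, then $P$ is exact and ${\rm Tor}_1^B(-,Z)=0$ for each cocycle $Z$. Hence $Z$ is projective. The converse is clear.

$(3)$ We have $H^{j-1}(B/J\otimes_BP)\cong H^j(J\otimes_BP)$. So the first sentence of the proof of $(2)$, with descending induction, shows that $B/J\otimes_BP$ is exact. $\s$

\subsection{} We need two ways of producing exact complexes.

\begin{lem}\label{induce} Let $e$ be an idempotent of an algebra $\Gamma'$, and $\Gamma\to e\Gamma'e$ an algebra homomorphism such that $(\Gamma'e)_\Gamma$ and ${}_\Gamma(e\Gamma')$ are projective. If $T$ is a complete projective resolution over $\Gamma$, then so is $\Gamma'e\otimes_\Gamma T$ over $\Gamma'$.
\end{lem}

\noindent{\bf Proof.} It is exact by flatness, and its dual is $\Hom_\Gamma(T,e\Gamma')$. $\s$

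\begin{lem}\label{twist} Let $L$ be a $C$-bimodule, $Y$ a projective complex over $C$, and $\theta:Y\to(L\otimes_CY)[1]$ a quasi-isomorphism. Let $Y_\theta$ be the graded module $(C\ltimes L)\otimes_CY=Y\oplus(L\otimes_CY)$ with differential $(y,z)\mapsto(dy,\ \theta y+dz)$. Then $Y_\theta$ is an exact projective complex over the trivial extension $C\ltimes L$, and $C\otimes_{C\ltimes L}Y_\theta=Y$.
\end{lem}

\noindent{\bf Proof.} Over $C$ this is a shift of the cone of $\theta$, so it is an exact complex. An element $l\in L$ acts by $(y,z)\mapsto(0,l\otimes y)$, and this commutes with the differential. $\s$

\subsection{} A $\m$-module $X$ is {\it monic} if ${}_BX$ is projective ([5]). It satisfies {\it condition} (G) if the $A$-modules $X$ and $X/JX$ are Gorenstein-projective. For $B=kQ/I$ we have
$$X/JX=\bigoplus_{i\in Q_0}X_i\Big/\sum_{e(\alpha)=i}\Ima X_\alpha.$$
If $Q$ is acyclic and $I$ is monomial, these are the notions of [9]. Indeed, the conditions (m1) and (m2) of [9] depend only on ${}_BX$, and they say that it is projective ([9, Corollary 4.3]).

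Denote the right hand side of $(1.2)$ by $\gmon$. We will use the isomorphisms $\nu_\m\cong\nu_A\nu_B\cong\nu_B\nu_A$. If $T$ is a projective complex over $\m$ and $N$ is a right $B$-module, then $N\otimes_BT$ is a projective complex over $A$. The same holds with $A$ and $B$ exchanged.

\begin{lem}\label{incl} {\rm([5], [7])} \ $\mon\subseteq\gmon\subseteq\GP(\m)$.
\end{lem}

\noindent{\bf Proof.} Let $X\in\mon$. The functor $-\otimes_BX$ is exact. So $DB\otimes_BX$ is an iterated extension of summands of $X/JX$, and hence lies in $\GP(A)$.

For an algebra $C$ put $\nu^-_C:=\Hom_C(DC,-)$. If $Z\in\GP(C)$, then $\nu_C$ takes a projective resolution of $Z$ to a resolution of $\nu_CZ$, and $\nu_C^-$ takes an injective coresolution of $\nu_CZ$ to a coresolution of $\nu^-_C\nu_CZ\cong Z$.

Now let $X\in\gmon$. Choose a projective resolution $P\to X$ and an injective coresolution $\nu_\m X\to E$ over $\m$. Using the above facts over $B$ and over $A$, we see that $\nu_\m P$ resolves $\nu_\m X$, and that $\nu_B^-\nu_A^-E$ coresolves $X$. Thus $P\to X\to\nu_\m^-E$ splices to an exact projective complex. The functor $\nu_\m$ takes it to the splice of $\nu_\m P\to\nu_\m X\to E$, which is exact. $\s$

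\section{\bf Liftable complexes}

\begin{defn} A projective complex $P$ over $B$ is liftable if $P\simeq B\otimes_RT$ for some symmetric cover $R$ of $B$ and some exact projective complex $T$ over $R$.
\end{defn}

A liftable complex need not be exact or coexact. The next result shows that neither the symmetry of $R$ nor the surjectivity of $R\to B$ matters in the definition.

\begin{prop}\label{cover} Let $\Gamma$ be an algebra, and $M$ a $B$-$\Gamma$-bimodule which is projective over $B$. If $T$ is a complete projective resolution or a liftable complex over $\Gamma$, then $M\otimes_\Gamma T$ is liftable over $B$.
\end{prop}

\noindent{\bf Proof.} The second case follows from the first, applied to a symmetric cover of $\Gamma$. So let $T$ be a complete projective resolution.

Replacing $\Gamma$ by $\Gamma\times k$ and $M$ by $M\oplus B$ does not change $M\otimes_\Gamma T$. Thus we may assume that $B$ is a direct summand of ${}_BM$. Put $E:=\End_B(M)\op$, and let $e\in E$ be a projection onto this summand. Then $eEe=B$, $eE=M$ and $EeE=E$. The action of $\Gamma$ on $M$ is a homomorphism $\phi:\Gamma\to E$.

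Make the $\Gamma$-bimodule $\Gamma':=\Gamma\oplus(\Gamma\otimes E\otimes\Gamma)$ into an algebra, with subalgebra $\Gamma$, by
$$(a\otimes x\otimes b)(c\otimes y\otimes d):=a\otimes x\phi(bc)y\otimes d.$$
This product is associative. The map $\phi$ extends to a surjective homomorphism $\pi:\Gamma'\to E$ with $\pi(a\otimes x\otimes b)=\phi(a)x\phi(b)$. Since $\Gamma'$ is free over $\Gamma$ on both sides, $T':=\Gamma'\otimes_\Gamma T$ is a complete projective resolution by Lemma \ref{induce}.

\vskip5pt

{\bf Claim}: There is an idempotent $f\in\Gamma'$ with $\pi(f)=e$ and $\Gamma'f\Gamma'=\Gamma'$.

\vskip5pt

Lift $e$ to an idempotent $\tilde e$, and write $1-\tilde e$ as a sum of orthogonal primitive idempotents. Let $f$ be the sum of $\tilde e$ and those summands which lie in $\Ker\pi$. Suppose that $fS=0$ for a simple $\Gamma'$-module $S$. Then $gS\ne0$ for one of the summands $g$ with $\pi(g)\ne0$. So $S$ is the top of $\Gamma'g$, and hence of its non-zero quotient $E\pi(g)$. Thus $S$ is an $E$-module with $eS=0$, contrary to $EeE=E$. This proves the Claim.

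\vskip5pt

Now $C:=f\Gamma'f$ is a cover of $B$, and it is Morita equivalent to $\Gamma'$. So $fT'$ is a complete projective resolution over $C$, and
$$B\otimes_CfT'\cong eE\otimes_{\Gamma'}T'\cong M\otimes_\Gamma T.$$
Finally, $R:=C\ltimes DC$ is a symmetric cover of $B$. The complex $R\otimes_CfT'$ is exact, since it is $fT'\oplus\nu_C(fT')$ over $C$. It induces $B\otimes_CfT'$ over $B$. $\s$

\begin{exm} Every periodic projective complex $P$ over $B$ is liftable. Let $n$ be a period, and $\Gamma$ the self-injective algebra with radical square zero whose quiver is an oriented $n$-cycle. Then $M:=P^0\oplus\cdots\oplus P^{n-1}$ is a $B$-$\Gamma$-bimodule, with the arrows acting by the differentials. We have $P\cong M\otimes_\Gamma T$, where $T$ is the minimal complete projective resolution of a simple $\Gamma$-module.
\end{exm}

The following theorem is the source of all our Gorenstein-projective modules which are not monic.

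\begin{thm}\label{realize} For a projective complex $P$ over $B$ the following are equivalent$:$

{\rm(i)} There are an algebra $A$ and a complete projective resolution $T$ over $A\otimes B$ such that ${}_BT\simeq P;$

{\rm(ii)} $P$ is exact and liftable.

\noindent In this case $A\op$ can be chosen to be a one-point extension of a symmetric algebra.
\end{thm}

\noindent{\bf Proof.} (i) $\Longrightarrow$ (ii): Apply Proposition \ref{cover} with $\Gamma=M=A\otimes B$.

\vskip5pt

(ii) $\Longrightarrow$ (i): Let $P\simeq B\otimes_RS$, where $R$ is a symmetric cover and $S$ is an exact projective complex over $R$. Let $W$ be the $0$-th cocycle of $S$.

Since $R\otimes R\op$ is self-injective, there is an exact complex $\mathbb T$ of finitely generated projective $R$-bimodules with $0$-th cocycle $R$. This cocycle is projective and injective on each side. So $\mathbb T$ is contractible as a complex of left $R$-modules, and also as a complex of right $R$-modules. By the latter, $\mathbb T\otimes_RW$ is an exact projective complex over $R$ with $0$-th cocycle $W$. Hence $\mathbb T\otimes_RW\simeq S$.

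Put $U:=B\otimes_R\mathbb T$. This is a complex of projective $B$-$R$-bimodules, and as complexes of left $B$-modules
$$U\simeq0,\qquad U\otimes_RW\simeq P. \eqno(2.1)$$

Let $A':=\left(\begin{smallmatrix}R&W\\0&k\end{smallmatrix}\right)$, $e:=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $A:=(A')\op$. We identify $A\otimes B$-modules with $B$-$A'$-bimodules. Then
$$T:=U\otimes_ReA'$$
is a projective complex over $A\otimes B$. As left $R$-modules we have
$$eA'=R\oplus W,\qquad eA'\otimes_{A'}DA'\cong D(A'e)=DR\cong R.$$
So $(2.1)$ gives, over $B$,
$$T\cong U\oplus(U\otimes_RW)\simeq P,\qquad \nu_AT\cong U\simeq0.$$
By the first formula $T$ is exact. By the second, $\nu_B\nu_AT$ is exact, i.e., $T$ is coexact. $\s$

\section{\bf Lifting of one-sided resolutions}

In this section {\bf $k$ is not algebraic over a finite field}. Fix $q\in k^\times$ of infinite order.

\begin{thm}\label{half} Let $Y$ be a projective complex over an algebra $C$. Assume that $H^j(Y)=0$ for $j\ll0$, and $H^j(\nu_CY)=0$ for $j\gg0$. Then $Y\oplus Y[1]$ is liftable over $C$.
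\end{thm}

\noindent{\bf Proof.} Put $\nu:=\nu_C$ and $R:=C\ltimes DC$. We first lift a complex having $Y$ as a direct summand, as in the theory of repetitive algebras ([4]). Then we remove the other summands.

\vskip5pt

{\bf Step 1}. Choose $c$ such that $H^j(Y)=0$ for $j<-c$, and $H^j(\nu Y)=0$ for $j>c$. We construct projective complexes $Y_i$ $(i\in\mathbb Z)$ with $Y_0=Y$, and quasi-isomorphisms
$$\theta_i:Y_i\longrightarrow(\nu Y_{i-1})[1].$$

Let $i\ge1$. Inductively, the cohomology of $(\nu Y_{i-1})[1]$ lies in degrees $\le c-i$. Take $\theta_i$ to be a projective resolution, with $Y_i$ concentrated in degrees $\le c-i$.

Let $i\le0$. Inductively, the cohomology of $Y_i$ lies in degrees $\ge-c-i$. Take $\theta_i$ to be a quasi-isomorphism to a complex of finitely generated injective modules concentrated in these degrees. Since $\nu$ is an equivalence from projective to injective modules, this complex has the form $(\nu Y_{i-1})[1]$, with $Y_{i-1}$ concentrated in degrees $\ge-c-(i-1)$.

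In each degree only finitely many $Y_i$ are non-zero. So $\widetilde Y:=\bigoplus_iY_i$ is a projective complex, and the $\theta_i$ form a quasi-isomorphism $\theta:\widetilde Y\to(\nu\widetilde Y)[1]$. By Lemma \ref{twist}, $T:=\widetilde Y_\theta$ is an exact projective complex over $R$, and $C\otimes_RT=\widetilde Y$. As $R$ is symmetric, $T$ is a complete projective resolution.

\vskip5pt

{\bf Step 2}. Let $\sigma$ be the automorphism of $R$ which fixes $C$ and multiplies $DC$ by $q$. Over $C$, the complex $T$ is the direct sum of the subcomplexes $Y_i\oplus\nu Y_{i-1}$. Let $u:T\to T$ be multiplication by $q^{-i}$ on the $i$-th one. Then $u$ is a chain map, and
$$u(rt)=\sigma^{-1}(r)u(t),\qquad r\in R,\ t\in T. \eqno(3.1)$$

Let $L=Ra\oplus Rb$ be the $R$-bimodule which is free on $a,b$ as a left module, with $ar=ra$ and $br=\sigma(r)b$. It is also free as a right module. Put $\Gamma:=\left(\begin{smallmatrix}R&L\\0&R\end{smallmatrix}\right)$, with diagonal idempotents $e_1,e_2$. By Lemma \ref{induce}, $\Gamma e_1\otimes_RT$ and $\Gamma e_2\otimes_RT$ are complete projective resolutions. By $(3.1)$, the chain map
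$$T\longrightarrow L\otimes_RT=e_1\Gamma e_2\otimes_RT,\qquad t\mapsto a\otimes t-b\otimes u(t),$$
is $R$-linear. So it induces a chain map $g:\Gamma e_1\otimes_RT\to\Gamma e_2\otimes_RT$ over $\Gamma$, and ${\rm Cone}(g)$ is a complete projective resolution.

\vskip5pt

{\bf Step 3}. The projection $\pi:R\to C$ satisfies $\pi\sigma=\pi$. Hence
$$\begin{pmatrix}r&xa+yb\\0&r'\end{pmatrix}\mapsto\begin{pmatrix}\pi(r)&\pi(x+y)\\0&\pi(r')\end{pmatrix}$$
is a homomorphism $\Gamma\to M_2(C)$. It makes the space $M:=C^2$ of row vectors a $C$-$\Gamma$-bimodule.

Both complexes $M\otimes_\Gamma\Gamma e_j\otimes_RT$ are equal to $C\otimes_RT=\bigoplus_iY_i$, and $M\otimes_\Gamma g$ is multiplication by $1-q^{-i}$ on $Y_i$. This scalar vanishes exactly for $i=0$. Therefore $M\otimes_\Gamma{\rm Cone}(g)\simeq Y\oplus Y[1]$, and Proposition \ref{cover} applies. $\s$

\vskip5pt

Let $C$ be a cover of $B$, and $W$ a right $C$-module with $\Ext_C^i(W,B)=0$ for $i\ge1$. Choose a projective resolution $S_\bullet\to W$, and a projective resolution $F_\bullet\to\Hom_C(W,B)$ of left $B$-modules. They splice to an exact projective complex over $B$,
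$$P_W:\quad\cdots\to F_1\to F_0\to\Hom_C(S_0,B)\to\Hom_C(S_1,B)\to\cdots,$$
with $\Hom_C(S_0,B)$ in degree $0$.

\begin{cor}\label{splice} The complex $P_W\oplus P_W[1]$ is liftable.
\end{cor}

\noindent{\bf Proof.} Put $C':=\left(\begin{smallmatrix}B&B\\0&C\end{smallmatrix}\right)$, with diagonal idempotents $e_1,e_2$. For $j\ge0$ put
$$Y^j:=C'e_2\otimes_CS_j^*,\qquad Y^{-j-1}:=C'e_1\otimes_BF_j,$$
with the induced differentials. Let $Y^{-1}\to Y^0$ correspond to the $B$-map $F_0\to\Hom_C(S_0,B)=e_1Y^0$.

Then $e_1Y=P_W$, and $e_2Y^j=0$ for $j<0$. So $Y$ is a projective complex over $C'$ which is exact in negative degrees. Since $e_2C'=C$, in degrees $j\ge0$ the complex $\nu_{C'}Y$ is $DS_0\to DS_1\to\cdots$. So it is exact in positive degrees. By Theorem \ref{half}, $Y\oplus Y[1]$ is liftable over $C'$. Now apply Proposition \ref{cover} to $M=e_1C'$, which is free of rank two over $B$. $\s$

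\begin{cor}\label{underlying} For a $B$-module $Z$ the following are equivalent$:$

{\rm(i)} $Z$ is a direct summand of ${}_BX$, for some algebra $A$ and some $X\in\GP(A\otimes B);$

{\rm(ii)} $Z$ is a direct summand of $\Hom_C(W,B)$, for some cover $C$ and some right $C$-module $W$ with $\Ext^i_C(W,B)=0$ for all $i\ge1$.
\end{cor}

\noindent{\bf Proof.} Free summands may be added to $X$ and to $W$, so we can ignore projective summands.

Let $X$ be as in (i). By Theorem \ref{realize}, ${}_BX$ is, up to such summands, the $0$-th cocycle of an exact complex $B\otimes_RT\cong\Hom_R(T^*,B)$, with $R$ a symmetric cover and $T$ exact. Take $C:=R$ and $W:=\cok((T^1)^*\to(T^0)^*)$.

Conversely, $\Hom_C(W,B)$ is a cocycle of $P_W$. Apply Theorem \ref{realize} to $P_W\oplus P_W[1]$. $\s$

\section{\bf Main result}

Now $k$ is again an arbitrary field, and $B$ is an arbitrary finite-dimensional $k$-algebra.

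\begin{thm}\label{main} The following are equivalent$:$

\vskip5pt

{\rm(i)} For every algebra $A$, an $A\otimes B$-module is Gorenstein-projective if and only if it is monic and satisfies {\rm(G)}$;$

\vskip5pt

{\rm(ii)} Every exact liftable complex over $B$ or over $B\op$ is contractible$;$

\vskip5pt

{\rm(iii)} If $R$ is a self-injective cover of $B$, and $W$ is a left or right $R$-module with $\tExt^{\,i}_R(W,B)=0$ for all $i\in\mathbb Z$, then $\overline W$ is projective.

\vskip5pt

\noindent They are implied by the following condition, and are equivalent to it if $k$ is not algebraic over a finite field$:$

\vskip5pt

{\rm(iv)} If $C$ is a cover of $B$, and $W$ is a left or right $C$-module with $\Ext^i_C(W,B)=0$ for all $i\ge1$, then $\overline W$ is projective.
\end{thm}

The proof shows that it is enough to test (i) on the one-point extensions of symmetric algebras and their opposites. For the description $(1.2)$ only one side is involved.

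\begin{thm}\label{main2} The following are equivalent$:$

{\rm(i)} $\GP(A\otimes B)=\gmon$ for every algebra $A;$

{\rm(ii)} Every exact liftable complex over $B$ is coexact$;$

{\rm(iii)} If $R$ is a self-injective cover of $B$, and $W$ is a right $R$-module with $\tExt^{\,i}_R(W,B)=0$ for all $i\in\mathbb Z$, then $\overline W$ is Gorenstein-projective.

\noindent They are implied by the following condition, and are equivalent to it if $k$ is not algebraic over a finite field$:$

{\rm(iv)} If $C$ is a cover of $B$, and $W$ is a right $C$-module with $\Ext^i_C(W,B)=0$ for all $i\ge1$, then $\overline W$ is Gorenstein-projective.
\end{thm}

\subsection{} We postpone the proofs to 4.4, and first draw some consequences. A $B$-module $W$ is {\it semi-Gorenstein-projective} if $\Ext_B^i(W,B)=0$ for $i\ge1$ ([12]). The case $C=B$ of (iv) gives

\begin{cor} Assume that $k$ is not algebraic over a finite field. If $(1.1)$ holds for every $A$, then all left and right semi-Gorenstein-projective $B$-modules are projective. If $(1.2)$ holds for every $A$, then all right semi-Gorenstein-projective $B$-modules are Gorenstein-projective.
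\end{cor}

Thus $(1.2)$ fails for some $A$ when $B$ is the commutative local algebra of D.~A.~Jorgensen and L.~M.~\c{S}ega [6]. In the positive direction we have

\begin{cor} If $(B/J)^2$ is a direct summand of $J$, both as a left and as a right module, then $(1.1)$ holds for every $A$.
\end{cor}

\noindent{\bf Proof.} Let $P$ be an exact projective complex over $B$, and $h^j:=\dim H^j(B/J\otimes_BP)$. Then $h^j=\dim H^{j+1}(J\otimes_BP)\ge2h^{j+1}$. So $h^j=0$ for $j\gg0$, and $P$ is contractible by Lemma \ref{basic}$(3)$. The same applies to $B\op$. $\s$

\vskip5pt

For instance, take any bound quiver, with oriented cycles and non-monomial relations allowed. Attach two loops at each vertex, and add as relations all paths of length two which involve a new loop. The resulting algebra has infinite global dimension and satisfies $(1.1)$ for every $A$.

\subsection{} The word ``liftable'' in Theorem \ref{main}(ii) can neither be replaced by ``periodic'' nor be deleted.

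\begin{thm}\label{sharp} Let $k=\overline{\mathbb Q}$. There are CM-free algebras $B_1$ and $B_2$ with the following properties.

$(1)$ Every periodic exact projective complex over $B_1$, and every exact projective complex over $B_1\op$, is contractible. But for some algebra $A$ there is a Gorenstein-projective $A\otimes B_1$-module which is not monic.

$(2)$ There is a non-contractible exact projective complex over $B_2$. But $B_2$ satisfies $(1.1)$ for every algebra $A$.
\end{thm}

Part $(1)$ also shows that both sides are needed in Theorem \ref{main}. Every Gorenstein-projective $A\otimes B_1\op$-module is monic, for every $A$, but (G) can fail.

\vskip5pt

\noindent{\bf Proof.} We define the algebras over any subfield $K$ of $\overline{\mathbb Q}$, compatibly with extension of scalars.

Let $\Delta$ be the path algebra over $K$ of the quiver with two vertices and three parallel arrows. A $\Delta$-module is a datum $N=(V,V';z,x,y)$ with linear maps $z,x,y:V\to V'$. Put $N(x,y):=(V,V;1,x,y)$. Two such modules are isomorphic if and only if the pairs $(x,y)$ are conjugate. Call $N$ {\it good} if $z$ and $x$ are bijective.

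Define right exact functors by
$$\Phi N:=\cok z\oplus\cok x,\qquad F_1N:=(V,V';z,x,y+z),\qquad F_2N:=(V,\cok\psi_N;z',x',y'),$$
where $\psi_N:V^2\to(V')^3$ sends $(v_1,v_2)$ to $(zv_1,\ zv_2-xv_1,\ -xv_2)$, and
$$z'v:=[0,0,zv],\qquad x'v:=[yv,0,0],\qquad y'v:=[0,0,yv+zv].$$
If $z=1$, then $[w_1,w_2,w_3]\mapsto x^2w_1+xw_2+w_3$ identifies $\cok\psi_N$ with $V$. Hence
$$F_1N(x,y)=N(x,y+1),\qquad F_2N(x,y)\cong N(x^2y,y+1). \eqno(4.1)$$

The maps $z$ and $x$ are injective on projective modules, and $\psi_N$ is injective whenever $z$ is. So by the snake lemma the first left derived functors satisfy $\mathbb L_1\Phi N=\Ker z\oplus\Ker x$, and $\mathbb L_1F_mN=0$ for good $N$. Over a hereditary algebra, a projective complex $Y$ is a direct sum of shifted projective resolutions of its cohomology modules. Thus for each right exact functor $F$
$$H^j(FY)\cong FH^j(Y)\oplus\mathbb L_1F\,H^{j+1}(Y). \eqno(4.2)$$

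Put $C:=\Delta\times K\times K$, with central idempotents $e_1,e_2,e_3$. For $m=1,2$ let $L$ be the $C$-bimodule with components
$$(e_iLe_j)_{i,j}=\begin{pmatrix}F_m(\Delta)&0&\Delta\\ \Phi(\Delta)&K^2&0\\0&0&K^2\end{pmatrix},$$
and put $B_m:=C\ltimes L$.

Let $P$ be an exact projective complex over $B_m$. Put $Y:=C\otimes_{B_m}P$ and $Y_i:=e_iY$, and write $h^j$ for $\dim H^j$. The exact sequence $0\to L\otimes_CY\to P\to Y\to0$ gives isomorphisms of $C$-modules
$$H^j(Y)\cong H^{j+1}(L\otimes_CY). \eqno(4.3)$$
If $H^j(Y)=0$ for $j\gg0$, then $P$ is contractible, by $(4.2)$ for the functor $C/{\rm rad}C\otimes_C-$ and Lemma \ref{basic}$(3)$. The analogous statements hold for right modules.

\vskip5pt

{\bf Claim 1}: Every exact projective complex over $B_m\op$ is contractible. In particular, $B_m$ is CM-free.

\vskip5pt

For right modules, $(4.3)$ gives
$$h^j(Y_2)=2h^{j+1}(Y_2),\qquad h^j(Y_3)=2h^{j+1}(Y_3)+h^{j+1}(Y_1).$$
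So $H^j(Y)=0$ for $j\gg0$, as required. For the last assertion apply this to the dual of a complete projective resolution.

\vskip5pt

{\bf Claim 2}: Let $P$ be a non-contractible exact projective complex over $B_m$. Then for $j\gg0$ the modules $N_j:=H^j(Y_1)$ are non-zero and good, and $N_j\cong F_mN_{j+1}$.

\vskip5pt

By $(4.3)$ we have $h^j(Y_3)=2h^{j+1}(Y_3)$, so $Y_3$ is exact. We also have
$$h^j(Y_2)=2h^{j+1}(Y_2)+h^{j+1}(\Phi Y_1).$$
So $Y_2$ and $\Phi Y_1$ are exact in high degrees. By $(4.2)$, $N_j$ is good for $j\gg0$, and then $N_j\cong H^{j+1}(F_mY_1)\cong F_mN_{j+1}$. By $(4.1)$ these modules all have the same dimension. It is non-zero, since $P$ is not contractible.

\vskip5pt

{\bf Claim 3}: Let $N_j$ $(j\in\mathbb Z)$ be non-zero good modules with $N_j\cong F_mN_{j+1}$. Then there is a non-contractible exact projective complex over $B_m$.

\vskip5pt

Let $S_j$ be the minimal projective resolution of $N_j$, and $Y:=\bigoplus_jS_j[-j]$. The given isomorphisms lift to quasi-isomorphisms $S_j\to F_mS_{j+1}$. These form a quasi-isomorphism $\theta:Y\to(F_mY)[1]$. Now $L\otimes_CY=F_mY\oplus\Phi Y$, and $\Phi Y$ is exact. So Lemma \ref{twist} gives an exact projective complex $Y_\theta$ over $B_m$. It is not contractible, because $Y$ is not exact.

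\vskip5pt

We prove $(1)$. In Claim 2 write $N_j\cong N(x_j,y_j)$, with matrices of size $d\ge1$. By $(4.1)$ we have ${\rm tr}\,y_j={\rm tr}\,y_{j+1}+d$. So the $N_j$ with $j\gg0$ are pairwise non-isomorphic, and $P$ is not periodic.

Next apply Claim 3 with $N_j:=N(1,-j)$ and $V=K$. Let $P$ be the resulting complex. The same $\theta$ defines an exact projective complex $T$ over $\Gamma:=e_1B_1e_1=\Delta\ltimes F_1(\Delta)$, and $P\cong B_1e_1\otimes_\Gamma T$.

The bimodule $F_1(\Delta)$ is $\Delta$ twisted by an automorphism. So, if $\rho:\Gamma\to F_1(\Delta)$ is the projection, the $\Gamma$-map
$$\Gamma\to\Hom_\Delta(\Gamma,F_1(\Delta)),\qquad\gamma\mapsto(\gamma'\mapsto\rho(\gamma'\gamma)),$$
is injective. By dimension it is bijective. Thus $T^*\cong\Hom_\Delta(T,F_1(\Delta))$. This is exact, because ${}_\Delta T$ is an exact projective complex over a hereditary algebra, hence contractible. So $T$ is a complete projective resolution, and $P$ is liftable by Proposition \ref{cover}. Since $P$ has a non-projective cocycle, Theorem \ref{realize} gives the required module.

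\vskip5pt

We prove $(2)$. Put $y_j:=\frac12-j$. Starting with $x_0=1$, and extracting square roots for $j>0$, we find non-zero $x_j\in\overline{\mathbb Q}$ with $x_j=x_{j+1}^2y_{j+1}$ for all $j\in\mathbb Z$. By $(4.1)$, Claim 3 applies to the modules $N(x_j,y_j)$. This gives the first assertion.

On the other hand, let $K$ be a number field. We show that every exact projective complex over $B_2$ is then contractible. If not, Claim 2 gives, after a shift, non-zero good modules $N(x_j,y_j)$ $(j\ge0)$ such that $(x_{j-1},y_{j-1})$ is conjugate to $(x_j^2y_j,y_j+1)$. In particular $y_j$ is conjugate to $y_0-j$. Take determinants over $\mathbb Q$, and put $a_j:=\det x_j$ and $f(t):=\det(y_0-t)$. Then $a_{j-1}=a_j^2f(j)$ for $j\ge1$, which contradicts the sub-lemma below. By this and Claim 1, $B_2$ satisfies Theorem \ref{main}(ii) over $K$.

Now let $A$ be a $\overline{\mathbb Q}$-algebra, and $X\in\GP(A\otimes B_2)$. Both come by extension of scalars from some $A_0$ and $X_0$ over a number field $K$. A module $Z$ is Gorenstein-projective if and only if $Z$ and $Z^*$ are semi-Gorenstein-projective and $Z\to Z^{**}$ is bijective. So this property is preserved and reflected by field extensions. Hence $X_0$ is Gorenstein-projective. By Theorem \ref{main} over $K$, it is monic and satisfies (G). The same then holds for $X$. $\s$

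\begin{sublem} Let $f\in\mathbb Q[t]$ have degree $d\ge1$. There is no sequence $(a_j)_{j\ge0}$ of non-zero rational numbers with $a_{j-1}=a_j^2f(j)$ for all $j\ge1$.
\end{sublem}

\noindent{\bf Proof.} Suppose that there is one. Then $f(j)\ne0$ for $j\ge1$. By a classical theorem of Schur, infinitely many primes divide the numerator of some $f(j)$ with $j\ge1$. Choose such a prime $p>d+1$, for which $a_0$ and all non-zero coefficients of $f$ are $p$-adic units. Let $v$ be the $p$-adic valuation, extended to $\overline{\mathbb Q}$, and let $v(f(j_0))>0$.

The integers $b_j:=-v(a_j)$ satisfy $b_0=0$ and $2b_j=b_{j-1}+v(f(j))$. So $b_j\ge0$ for all $j$, and $b_j\ge1$ for $j\ge j_0$. Summing, we get
$$\sum_{j=1}^nv(f(j))=b_n+\sum_{j=1}^nb_j\ge n-j_0. \eqno(4.4)$$

Let $\alpha$ be a root of $f$. For $1\le j\le n$ we have $0\le v(j-\alpha)\le v(f(j))=O(\log n)$. For an integer $r\ge0$, the $j$ with $v(j-\alpha)>r$ lie in one class modulo $p^{r+1}$. So there are at most $n/p^{r+1}+1$ of them. Summing over the $O(\log n)$ relevant values of $r$ gives
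$$\sum_{j=1}^nv(j-\alpha)\le \frac n{p-1}+O(\log n).$$
Thus the left hand side of $(4.4)$ is at most $dn/(p-1)+O(\log n)$. Since $d<p-1$, this is impossible for large $n$. $\s$

\subsection{} The proofs of Theorems \ref{main} and \ref{main2} need two more lemmas. The first expresses the conditions (i) in terms of complexes over $B$.

\begin{lem}\label{cocycles} Let $T$ be a complete projective resolution over $\m=A\otimes B$, and $T^*=\Hom_\m(T,\m)$.

$(1)$ All cocycles of $T$ lie in $\mon$ if and only if $T$ is contractible over $B$ and $T^*$ is contractible over $B\op$.

$(2)$ All cocycles of $T$ lie in $\gmon$ if and only if ${}_BT$ is coexact.
\end{lem}

\noindent{\bf Proof.} The cocycles of an exact complex are the cokernels of its differentials. So a right exact functor which keeps $T$ exact takes cocycles to cocycles.

\vskip5pt

$(1)$ All cocycles $X$ of $T$ are monic if and only if ${}_BT$ is contractible. Assume this. Then ${}_AX$ is an iterated extension of summands of $X/JX$, so (G) amounts to $X/JX\in\GP(A)$.

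The modules $X/JX$ are the cocycles of the exact projective complex $B/J\otimes_BT$ over $A$. By Lemma \ref{basic}$(1)$, they are all Gorenstein-projective if and only if
$$\nu_A(B/J\otimes_BT)\cong B/J\otimes_B\nu_AT$$
is exact. By Lemma \ref{basic}$(2)$, this means that the projective complex $\nu_AT$ over $B$ is contractible, or equivalently that its $B$-dual is. That dual is
$$\Hom_B(DA\otimes_AT,B)\cong\Hom_\m(T,\Hom_k(DA,B))\cong T^*.$$

$(2)$ By Lemma \ref{basic}$(1)$, all cocycles $X$ of $T$ lie in $\GP(B)$ if and only if ${}_BT$ is coexact. In this case $\nu_BT$ is an exact projective complex over $A$. It is coexact, since $\nu_A\nu_BT\cong\nu_\m T$. So its cocycles $DB\otimes_BX$ lie in $\GP(A)$. $\s$

\begin{lem}\label{modules} Let $\mathcal X$ stand either for the projective modules or for the Gorenstein-projective modules, over $B$ and $B\op$. Consider the conditions$:$

{\rm(a)} All cocycles of all exact liftable complexes over $B$ lie in $\mathcal X;$

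{\rm(b)} $\overline W\in\mathcal X$ for each right module $W$ over a self-injective cover $R$ with $\tExt^{\,i}_R(W,B)=0$ for all $i\in\mathbb Z;$

{\rm(c)} $\overline W\in\mathcal X$ for each right module $W$ over a cover $C$ with $\Ext^i_C(W,B)=0$ for all $i\ge1$.

\noindent Then ${\rm(c)}\Longrightarrow{\rm(b)}\Longleftrightarrow{\rm(a)}$. If $k$ is not algebraic over a finite field, then ${\rm(a)}\Longrightarrow{\rm(c)}$.
\end{lem}

\noindent{\bf Proof.} For an exact projective complex $P$ over $B$ put
$$G^j(P):=\cok((P^{j+1})^*\to(P^j)^*).$$
Then all cocycles of $P$ lie in $\mathcal X$ if and only if all $G^j(P)$ do. Indeed, if the cocycles do, then $P$ and hence $P^*$ is contractible (resp., a complete projective resolution), by Lemma \ref{basic}$(1)$. The converse follows from $\Ker d^j\cong G^j(P)^*$.

Let $R$ be a self-injective cover, and $S$ an exact projective complex of right $R$-modules. Put $W_j:=\cok(S^{-j-1}\to S^{-j})$. The complex
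$$P:=\Hom_R(S,B)\cong B\otimes_RS^*$$
is liftable by Proposition \ref{cover}. Every liftable complex has this form up to homotopy equivalence, and every right $R$-module occurs as $W_0$. For each $j$, the complex $P$ is exact if and only if $\tExt^{\,i}_R(W_j,B)=0$ for all $i$. Since $P^*\cong S\otimes_RB$, we then have $G^j(P)\cong\overline{W_j}$. This proves ${\rm(a)}\Longleftrightarrow{\rm(b)}$.

The implication ${\rm(c)}\Longrightarrow{\rm(b)}$ is clear.

Finally assume (a), with $k$ not algebraic over a finite field, and let $W$ be as in (c). By Corollary \ref{splice}, all cocycles of $P_W$ lie in $\mathcal X$. Hence so does
$$G^0(P_W)=\cok(S_1\otimes_CB\to S_0\otimes_CB)=\overline W.$$
This proves (c). $\s$

\subsection{\bf Proof of Theorems \ref{main} and \ref{main2}} By Lemma \ref{incl}, condition (i) of Theorem \ref{main} says that for every $A$, all cocycles of all complete projective resolutions $T$ over $A\otimes B$ lie in $\mon$. By Lemma \ref{cocycles}$(1)$, this means that each such $T$ is contractible over $B$, and each $T^*$ is contractible over $B\op$.

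As $T$ varies, $T^*$ runs over all complete projective resolutions over $A\op\otimes B\op$. So by Theorem \ref{realize}, as $A$ and $T$ vary, the complexes ${}_BT$ and ${}_{B\op}T^*$ run over all exact liftable complexes over $B$ and over $B\op$, up to homotopy equivalence. This proves (i) $\Longleftrightarrow$ (ii). The assertions about (iii) and (iv) follow from Lemma \ref{basic}$(1)$ and Lemma \ref{modules}, applied to $B$ and to $B\op$ with $\mathcal X$ the projective modules. This proves Theorem \ref{main}.

\vskip5pt

In the same way, Lemma \ref{incl}, Lemma \ref{cocycles}$(2)$ and Theorem \ref{realize} give (i) $\Longleftrightarrow$ (ii) in Theorem \ref{main2}. The remaining assertions follow from Lemma \ref{basic}$(1)$ and Lemma \ref{modules}, applied to $B$ with $\mathcal X$ the Gorenstein-projective modules. $\s$

\end{document}
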